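# Aging in the Generalized Random Energy Model with a Finite Branching Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamics of Sasaki and Nemoto on the Generalized Random Energy Model is analyzed for infinitely many layers and a fixed branching number $N\ge2$. Earlier solutions send $N$ to infinity first. The correlation function is proved to age below the freezing temperature of the directed polymer on a tree, and not above it. In the aging phase one scaling function, log-periodic in the waiting time, governs all layers. Averaged over a period, it leaves its plateau as $[\ln(t_{\rm w}/t)]^{-1/2}$ and decays at long times with an explicit exponent. The arcsine laws of the infinite-branching solution therefore fail for every finite $N$. When the barriers have a large minimum height, $t/t_{\rm w}$-scaling itself fails.

KEYWORDS: aging, generalized random energy model, branching random walk, log-periodicity

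## 1. Introduction

A glassy system relaxes more slowly the longer it has waited after a quench, and trap models on trees are among the few systems where this can be calculated. Bouchaud and Dean [1] treated one such model. Sasaki and Nemoto [2] proposed a dynamics for the Generalized Random Energy Model (GREM) in which barriers are crossed one after another. For $L$ layers and $N\to\infty$ branches they obtained

$$C(t+t_{\rm w},t_{\rm w})\simeq\sum_{k=1}^{L}(q_{k-1}-q_k)\,f\Big(\frac{t}{t+t_{\rm w}};\gamma_k\Big),\qquad \gamma_k=x_1\cdots x_k,\tag{1.1}$$

where $f$ is the generalized arcsine law and $x_k=T/T_{\rm c}(k)$. Gayrard and Gün [3] proved the corresponding laws for almost every landscape and then let $L\to\infty$. Scaling limits at the equilibration time were constructed in refs. 4 and 5, and the dynamics of ref. 1 was treated rigorously in ref. 6. In all these limits the branching number diverges first. Sasaki and Nemoto name its size as one of the two reasons why their model is solvable. Other hierarchical diffusions [7, 8] and a lattice walk in a log-correlated landscape [9] have also been studied, but I know of no solution of the present dynamics at finite $N$.

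In this paper we fix $N\ge2$ and take $L=\infty$, since a finite tree simply equilibrates. Two constants $\theta$ and $v$, given explicitly in §2, control the results. For $\theta<1$ we prove

$$C(t_{\rm w}+\rho t_{\rm w},t_{\rm w})=q_*F(\ell,\rho\ell)+o(1),\qquad \ell\propto t_{\rm w}(\ln t_{\rm w})^{3/(2\theta)},$$

where $F(e^vs,e^vt)=F(s,t)$. The average $\bar F(\rho)$ over one period satisfies

$$1-\bar F(\rho)\asymp[\ln(1/\rho)]^{-1/2}\quad(\rho\to0),\qquad \bar F(\rho)=\rho^{-\min(\theta,\,\ln N/v)+o(1)}\quad(\rho\to\infty).$$

For $\theta>1$ the correlation tends to zero.

The static input is the theory of branching random walks [10–13], and the limiting measure is that of refs. 14 and 15. Describing a trap model by an atomic measure on a resistance network is an idea of refs. 16 and 17, and jump processes induced by walks on trees are studied in ref. 18.

Section 2 defines the model. Section 3 derives the results, and §4 discusses them. The appendix contains the facts about networks.

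## 2. Model

The states are the leaves of a tree with $L$ layers in which every branching point has $N$ children. We write $\varnothing$ for the root, $|u|$ for the generation of a vertex $u$, $\hat u$ for its parent and $u_l$ for its ancestor in generation $l$. The layer of $u$ is $L-|u|$. The distance $d(\alpha,\beta)$ of two states is the layer of their lowest common ancestor.

The edge above $u$ carries an independent barrier $h_u>0$, and $\tau_u=e^{h_u/T}$. At rate one the system starts to climb from its state. It passes the edge above $u$ with probability $1/\tau_u$ and stops at the first failure or at the root. It then falls to a uniformly chosen state under the vertex where it stopped. These are the rates $W(\beta,k)$ of ref. 2. The initial state is uniform.

Let $P_k^{(L)}(t_{\rm w},t)$ be the probability, averaged over the barriers, that the states at times $t_{\rm w}$ and $t_{\rm w}+t$ are within distance $k$. We show below that it has a limit $P_k$ as $L\to\infty$. For overlaps $q_0>q_1>\cdots$ tending to zero, the correlation function is

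$$C(t+t_{\rm w},t_{\rm w})=\sum_{k\ge0}(q_k-q_{k+1})P_k(t_{\rm w},t).\tag{2.1}$$

All layers except the lowest $k_0$ have a common law $\tau$. Put

$$\varphi(\gamma)=\ln\big(N^{1-\gamma}\,\mathbb E\tau^\gamma\big).$$

Except in §3.5 we assume the following.

**(G)** The law of $\ln\tau$ is non-lattice. For some $\theta\in(0,1)$, $\varphi$ is finite near $\theta$ and $\theta\varphi'(\theta)=\varphi(\theta)$. In the lowest $k_0$ layers, $\tau_u$ has a finite moment of some order larger than $\theta$.

We set $v=\varphi'(\theta)=\varphi(\theta)/\theta>0$.

For the exponential barriers of ref. 2, take $T_{\rm c}(1)\le\cdots\le T_{\rm c}(k_0+1)=T_{\rm c}(k_0+2)=\cdots=T_{\rm c}$ and $x=T/T_{\rm c}$. Then $\mathbb E\tau^\gamma=x/(x-\gamma)$ for $\gamma<x$, so

$$\theta=\sigma x,\qquad v=\frac1{x(1-\sigma)}-\ln N,\qquad\text{where}\quad \frac{\sigma}{1-\sigma}+\ln(1-\sigma)=\ln N,\quad 0<\sigma<1.\tag{2.2}$$

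Condition (G) then means $T<T_{\rm g}\equiv T_{\rm c}/\sigma$. This is the freezing temperature of Derrida and Spohn [10]. For $N=2$ it is about $1.6\,T_{\rm c}$.

The calculation has four steps:

1. Express the Green function through an electrical network.
2. Find the limit of the network at the time scale of its total mass.
3. Remove the influence of the top of the tree.
4. Estimate the limit by following the current through the network.

The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive constants that depend only on the model and on fixed parameters.

## 3. Analytic Calculations on the GREM

### 3.1 Derivation of the formal solution

Put $c_\varnothing=1$ and $c_u=c_{\hat u}\tau_u/N$. Give the edge above $u$ the resistance $r_u=(\tau_u-1)/c_u$ if $u$ is a branching point, and $r_u=\tau_u/c_u$ if $u$ is a state. In both cases $r_u\le N/c_{\hat u}$. We write $R(a,b)$ for the resistance of the path from $a$ to $b$.

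Connect each state $\beta$ to the ground by a conductance $\lambda c_\beta$. Let $g_\lambda(a,b)$ be the potential at $b$ when a unit current enters at $a$. The appendix shows that the probability $G_{\beta\alpha}(t)$ of going from $\alpha$ to $\beta$ satisfies

$$\int_0^\infty e^{-\lambda t}G_{\beta\alpha}(t)\,dt=c_\beta\,g_\lambda(\alpha,\beta),\tag{3.1}$$

and that the uniform initial condition corresponds to $\alpha=\varnothing$.

Let $Y_u=c_uU_u$ be the conductance from a branching point $u$ to the ground through its own subtree. With the convention $U_\beta=\lambda/(1+\lambda)$ at the states, the series and parallel laws give

$$U_u=\frac1N\sum_{\hat w=u}J_w,\qquad J_w=\frac{\tau_wU_w}{1+(\tau_w-1)U_w},\qquad U_w\le J_w\le1.\tag{3.2}$$

A current entering $u$ from above is shared among its children in proportion to $J_w$. For $X=1-U$, eq. (3.2) is the recursion of ref. 2. Moreover $1-U_\varnothing$ is the Laplace transform of the time of the first climb to the root.

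**The top of the tree.** Let $\bar X_L(\lambda)=\mathbb E(1-U_\varnothing)$ for $L$ layers. Equation (3.2) gives $J-U\ge(1-1/\tau)U(1-U)$. Since $U_\varnothing$ is an average of $N$ independent, identically distributed variables in $[0,1]$, we have $\mathbb E\,U_\varnothing(1-U_\varnothing)\ge(1-1/N)\bar X_L(1-\bar X_L)$. Hence, for $L>k_0$,

$$\bar X_{L+1}\le\bar X_L\big[1-b_0(1-\bar X_L)\big],\qquad b_0=(1-1/N)\,\mathbb E(1-1/\tau)>0.\tag{3.3}$$

The $L$-layer model and any deeper one can be run together until a climb first reaches layer $L+1$. Markov's inequality then gives

$$\big|P_k^{(L')}-P_k^{(L)}\big|\le e\,\bar X_{L+1}\big(1/(t_{\rm w}+t)\big)\qquad(L'>L).\tag{3.4}$$

In particular the limit $P_k$ exists.

**Trap networks.** More generally, take a tree with resistances and countably many traps $i$. Trap $i$ has mass $y_i>0$ and sits at a vertex or end $\xi_i$ at finite resistance from the root. It is grounded by the conductance $\lambda y_i$, and $M=\sum y_i<\infty$. The GREM with time measured in units of $a$ is the case of masses $c_\beta/a$.

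The appendix defines $p_t$ by $g_\lambda(a,\xi_i)=\int_0^\infty e^{-\lambda t}p_t(a,\xi_i)\,dt$ and proves

$$\sum_iy_i\,p_t(a,\xi_i)^2\le g_{1/t}(a,a)/t.\tag{3.5}$$

Write $1/g_\lambda(\xi_i,\xi_i)=\lambda y_i+\psi_i(\lambda)$, so that $\psi_i$ is the conductance of the rest of the network seen from trap $i$. The return probability $\Pi_i(t)=y_ip_t(\xi_i,\xi_i)$ is non-increasing, is at least $y_i/M$, and obeys

$$\frac{z}{1+z}\le1-\Pi_i(t)\le\frac{2z}{1+z},\qquad z=\frac{t\,\psi_i(1/t)}{y_i}.\tag{3.6}$$

In particular $\Pi_i(t)\le y_ig_{1/t}(\xi_i,\xi_i)/t$. Send a unit flow from $a$ to a finite set $B$ of traps in proportion to their masses, and let $y(B)$ be their total mass. Thomson's principle gives

$$g_\lambda(a,a)\le\max_{i\in B}R(a,\xi_i)+\frac1{\lambda\,y(B)}.\tag{3.7}$$

The appendix also proves the following.

**Continuity.** Suppose that along a sequence of networks each $y_i$ converges to a positive limit, and that all resistances among the root and the traps converge. Suppose also that $\limsup\sum_{i>n}y_i\to0$ as $n\to\infty$. Then $g_\lambda$ and $p_t$ converge, the latter locally uniformly in $t>0$.

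By eq. (3.5) and the Schwarz inequality, the two-time distribution $y_iy_{i'}p_s(\varnothing,\xi_i)p_t(\xi_i,\xi_{i'})$ then converges in total variation.

### 3.2 Calculation of the correlation function

On the infinite rooted tree with barrier law $\tau$, put

$$V(u)=\theta\,(v|u|-\ln c_u).$$

By (G), $V$ is a non-lattice branching random walk with $\mathbb E\sum_{|u|=1}e^{-V}=1$ and $\mathbb E\sum_{|u|=1}Ve^{-V}=0$. It has exponential moments of all orders near one. We use four published facts.

**(B1)** [11, 13] The sum $\sum_{|u|=n}V(u)e^{-V(u)}$ converges almost surely to $Z\in(0,\infty)$, and $\mathbb P(Z>z)\lesssim1/z$. If $Z_u$ is the same limit for the subtree of $u$, then $\mu(u)=e^{-V(u)}Z_u$ defines a measure on the ends of the tree.

**(B2)** [12, Theorem 1.1] The points $\tilde V(w)=V(w)-\frac32\ln n$ with $|w|=n$ converge in law to a cluster process. Given $Z$, its centres are Poisson with intensity $c_*Ze^zdz$. The clusters are independent shifted copies of a fixed point process.

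**(B3)** [12, Proposition 2.1; 11, §3.1] For $b>1$ the sums $\sum_{|w|=n}e^{-b\tilde V(w)}$ are tight. Also $\mathbb P(\min_w\tilde V(w)\le-z)\lesssim(1+z)e^{-z}$ for $z\ge0$.

**(B4)** [11, §2] There is a centred random walk $S$ such that, for $\chi\ge0$,
$$\mathbb E\sum_{|u|=n}\chi(V(u_1),\dots,V(u))=\mathbb E\,e^{S_n}\chi(S_1,\dots,S_n).$$
Started at $a\ge0$, it stays non-negative for $n$ steps with probability $\lesssim(1+a)n^{-1/2}$. It does so and ends in $[b,b+1]$ with probability $\lesssim(1+a)(1+b)n^{-3/2}$. Started at $0$, it stays non-negative and ends below a suitable constant $A_0$ with probability $\gtrsim n^{-3/2}$ for large $n$.

Define the *limit network* as the infinite tree with resistances $r_u=(\tau_u-1)/c_u$ and traps $(\xi_i,y_i)$ that are Poisson with intensity $\mu(d\xi)\,\theta y^{-1-\theta}dy$. We shall see that the traps are at finite resistance. Put

$$\Phi(s,t)=\mathbb E\sum_iy_i\,p_s(\varnothing,\xi_i)\,\Pi_i(t),\qquad a_L=A\,e^{vL}L^{-3/(2\theta)},\tag{3.8}$$

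with the constant $A$ chosen below.

Fix $k$, put $k'=\max(k,k_0)$, and let $L=n+k'$. Call the subtrees rooted in generation $n$ *blocks*. The mass $c_\beta/a_L$ of a state in the block $w$ is a convergent constant times $e^{-\tilde V(w)/\theta}m_\beta$, where $m_\beta=c_\beta/c_w$. The interiors of the blocks are independent and identically distributed. The total $m_w=\sum m_\beta\ge1$ has a finite moment of some order $p\in(\theta,1)$.

**(a) Light blocks are negligible.** Choose $\varepsilon>0$ with $p(1/\theta-\varepsilon)>1$. Given $V$, the $p$-th moment of $\sum_we^{-(1/\theta-\varepsilon)\tilde V(w)}m_w$ is $\lesssim\sum_we^{-p(1/\theta-\varepsilon)\tilde V(w)}$. By (B3), the first sum is therefore tight. So the blocks with $\tilde V>z$ have total mass at most $e^{-\varepsilon z}$ times a tight variable.

**(b) Heavy blocks are at bounded resistance.** Fix $z$, and let $|u|=l\le n$. Apply (B3) to the subtree of $u$ and use $n/(n-l+1)\le l$. The conditional probability that $u$ leads to a block with $\tilde V\le z$ is $\lesssim l^{3/2}e^{-(1-\varepsilon)V(u)}$. The expected number of such $u$ with $V(u)>\theta vl/2+a$ is thus

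$$\lesssim l^{3/2}e^{-\varepsilon a-\varepsilon\theta vl/2}\;\mathbb E\sum_{|u|=l}e^{-(1-2\varepsilon)V(u)}.$$

The last expectation is $e^{O(\varepsilon^2)l}$, so for small $\varepsilon$ the sum over $l$ is $\lesssim e^{-\varepsilon a}$. Hence $c_{w_l}\ge e^{vl/2}/B_z$ along the paths to all blocks with $\tilde V\le z$, with $B_z$ tight. The resistance below generation $l$ on these paths, including the interior of the block, is then $\lesssim B_ze^{-vl/2}$.

**(c) The limit.** Apply (B2) to the subtrees rooted in an arbitrary fixed generation, conditionally on the barriers above them. It follows that the points $(w,\tilde V(w))$ converge jointly with the barriers. In the limit the centres are Poisson with intensity $c_*\mu(d\xi)e^zdz$, and each cluster sits at a single end (compare ref. 15). The interiors of the blocks are carried along as independent marks.

From any subsequence, extract one along which the tight variables of (a) and of (b), for integer $z$, converge jointly with these points. By Skorokhod's representation we may take the convergence to be almost sure. Then (a) and (b) give the hypotheses of the continuity statement. They also show that $\sum_l1/c_{\xi_l}<\infty$ along the path to each trap.

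A cluster with centre $z$ has total mass proportional to $e^{-z/\theta}\tilde y$, with $\tilde y$ independent and identically distributed. Since the total mass is finite, $\mathbb E\tilde y^\theta<\infty$. Let $\omega>0$ be the probability that two states drawn from the cluster in proportion to mass lie in the same block and within distance $k$.

By the mapping theorem for Poisson processes, the locations and total masses of the clusters have intensity proportional to $\mu(d\xi)\theta y^{-1-\theta}dy$. The $\omega$'s become independent marks with mean

$$Q_k=\mathbb E[\omega\tilde y^\theta]/\mathbb E\tilde y^\theta>0.$$

Choose $A$ to make the constant of proportionality one. This choice is independent of $k$, because it is fixed by the limit law of the total mass. Traps at the same end may be merged without changing $p_t$. Therefore, locally uniformly in $s,t>0$,

$$P_k^{(L)}(sa_L,ta_L)\to Q_k\Phi(s,t).\tag{3.9}$$

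Also $U_\varnothing(\lambda/a_L)$ converges in law to the conductance $U(\lambda)\in(0,1]$ of the limit network.

**(d) Infinitely many layers.** We have $a_{n+K}/a_n\to e^{vK}$ and $\lim_n\bar X_n(\lambda/a_n)<1$. By eq. (3.3) there is $\vartheta<1$, depending on $\lambda$, with

$$\lim_{n\to\infty}\bar X_{n+K}(\lambda/a_n)=\mathbb E[1-U(\lambda e^{vK})]\le\vartheta^K.\tag{3.10}$$

Use eqs. (3.4) and (3.9) with $L=n+K$, and let first $n$ and then $K$ tend to infinity. We find that the limit

$$F(s,t)=\lim_{K\to\infty}\Phi(e^{-vK}s,e^{-vK}t)\tag{3.11}$$

exists and that $P_k(sa_n,ta_n)\to Q_kF(s,t)$, both locally uniformly. For a given $t_{\rm w}$, choose $n$ with $a_n\le t_{\rm w}<a_{n+1}$. Then $\ln t_{\rm w}\sim vn$, and eq. (2.1) gives the main result.

> **Theorem 1.** Assume (G). The function $F$ is continuous, non-increasing in $t$, and satisfies $F(e^vs,e^vt)=F(s,t)$. Put $\ell=A^{-1}t_{\rm w}(v^{-1}\ln t_{\rm w})^{3/(2\theta)}$. For every $k\ge0$ and $\rho>0$, as $t_{\rm w}\to\infty$,
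> $$P_k(t_{\rm w},\rho t_{\rm w})=Q_kF(\ell,\rho\ell)+o(1),\qquad C(t_{\rm w}+\rho t_{\rm w},t_{\rm w})=q_*F(\ell,\rho\ell)+o(1),$$
> where $q_*=\sum_k(q_k-q_{k+1})Q_k>0$.

The lowest $k_0$ layers affect only $A$ and the $Q_k$.

### 3.3 Asymptotic behavior of the scaling function

We first estimate $\mathcal G(t)=\int_0^\infty e^{-s}F(s,t)\,ds$.

**Preliminaries.** The limit network is self-similar. The subtree of $u$ is a copy of the whole, with resistances divided by $c_u$ and masses multiplied by $c_ue^{-v|u|}=e^{-V(u)/\theta}$. The copy is independent of everything outside the subtree, including $\tau_u$. We write $M_u$ for the mass of the copy and $\nu(u)$ for the actual mass under $u$.

Given $Z$, the masses are $(Z/\Gamma_i)^{1/\theta}$, where the $\Gamma_i$ are the points of a unit Poisson process. The sum $\sum_{i\ge2}\Gamma_i^{-1/\theta}$ has a finite $\theta$-th moment. Put $M'=1+2(M-\max y_i)$. Then (B1) gives $\mathbb P(M'>z)\lesssim z^{-\theta}$, and

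$$\mathbb EM^p<\infty\quad(0<p<\theta),\qquad\mathbb E\min(1,\delta M')\lesssim\delta^\theta\quad(\delta>0).\tag{3.12}$$

Let $\zeta$ denote a copy of $U(1)$. By Dirichlet's principle $U$ is increasing and concave, so $U(\lambda)\ge\min(\lambda,1)U(1)$. Iterating eq. (3.2) shows that $U(1)$ is at least $(Ne^v)^{-l}$ times the largest of $N^l$ independent copies of $\zeta$. Hence $\zeta$ has all negative moments.

Since $r_w=N/c_{\hat w}-1/c_w$, a trap under $u$ satisfies

$$R(u,\xi)=\frac N{c_u}+(N-1)\sum_{l>|u|}\frac1{c_{\xi_l}}.\tag{3.13}$$

Take the test potential that falls from one at $\xi_i$ to zero at $u$, linearly in resistance, and is constant on the side branches. Dirichlet's principle gives $\psi_i(\lambda)\le c_u+\lambda(\nu(u)-y_i)$. By eq. (3.6),

$$1-\Pi_i(t)\le2\,[\nu(u)-y_i+tc_u]/y_i.\tag{3.14}$$

**The occupied trap.** Consider the $K$-th term of eq. (3.11). Fix a vertex $w_0$ in generation $K$, with ancestors $w_1,\dots,w_K=\varnothing$. Rescale conductances and time so that the subtree $\mathcal T$ of $w_0$ is a standard copy of the limit network. Then $c_{w_m}=\prod_{l<m}N/\tau_{w_l}$. A sibling $z$ of $w_m$ carries the mass $c_ze^{vm}M_z$, and $U_z(\lambda)$ is distributed as $U(\lambda e^{vm})$. Inside $\mathcal T$, generations and $V$ are counted from $w_0$.

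After an exponential waiting time of mean one, a trap is occupied with probability equal to its share of the current at $\lambda=1$. Let $H_i$ be the potential of trap $i\in\mathcal T$ when $w_0$ is held at potential one. Put $I_i=y_iH_i$ and $\pi_i=I_i/U_{w_0}$, so that $\sum\pi_i=1$. By symmetry and eq. (3.2), the mean of a quantity $f_i\ge0$ at the occupied trap is

$$\langle f\rangle=\mathbb E\,\Lambda\sum_{i\in\mathcal T}I_if_i,\qquad\Lambda=\frac1{U_{w_K}}\prod_{m<K}\frac{J_{w_m}}{U_{w_m}},\qquad1\le\Lambda\le\prod_{m=0}^K\frac1{U_{w_m}}.$$

Equation (3.2) also gives $U_{w_m}\ge\sum_{l<m}N^{l-m}\sum_zU_z$, where $z$ runs over the siblings of $w_l$. The weights sum to $1-N^{-m}$. The inequality of arithmetic and geometric means then yields

$$\prod_{m\ge1}U_{w_m}^{-1}\lesssim D\equiv\prod_zU_z^{-2},$$

where the last product runs over the siblings of all the $w_l$.

For $q\ge1$ we have $U^{-q}-1\le q(1-U)U^{-q}$. By the Schwarz inequality and eq. (3.10), a sibling of $w_l$ has $\mathbb EU_z^{-q}=1+O(\vartheta^{l/2})$. So every moment of $D$ is bounded uniformly in $K$. Note that $D$ is independent of $\mathcal T$ and of the $\tau_{w_m}$. We have shown

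$$\mathbb E\sum_{i\in\mathcal T}I_if_i\le\langle f\rangle\lesssim\mathbb E\,D\sum_{i\in\mathcal T}\pi_if_i.\tag{3.15}$$

Now $\mathcal G(t)=\lim_K\langle\Pi(t)\rangle$, and all the following bounds are uniform in large $K$.

**Short times, upper bound.** Let $j=\lfloor v^{-1}\ln(1/t)\rfloor$ be large, and take $u\in\mathcal T$ with $|u|=j$. Then $tc_u\le e^{-V(u)/\theta}$. Let $z$ minimize $V$ among the strict ancestors of $u$ in $\mathcal T$.

A trap under $u$ receives at most the fraction $y_i/Y_z$ of the current through $z$, so $\pi_i\le y_i/Y_z$. A child of $z$ off the path to $u$ gives $Y_z\gtrsim e^{-V(z)/\theta}\zeta$. Here $\zeta$ is independent of the path and of the subtree of $u$. Use eq. (3.14) for the heaviest trap under $u$, and $1-\Pi_i\le1$ for the others:

$$\sum_{i\text{ under }u}\pi_i(1-\Pi_i)\lesssim\min\big\{1,\;e^{-[V(u)-V(z)]/\theta}M_u'/\zeta\big\}.$$

Equations (3.12) and (3.15), together with (B4), give

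$$1-\mathcal G(t)\lesssim\mathbb E\sum_{|u|=j}e^{-V(u)+V(z)}=\mathbb E\exp\Big(\min_{l<j}S_l\Big)\lesssim j^{-1/2}.\tag{3.16}$$

**Short times, lower bound.** Let $\mathcal B_l=\{\min_{m\le l}S_m\ge0,\ S_l\le A_0\}$. Split the walk at step $m$ and use (B4). For small $\varepsilon>0$,

$$\mathbb E[e^{-\varepsilon S_m};\mathcal B_l]\lesssim(m+1)^{-3/2}(l-m+1)^{-3/2},$$
$$\mathbb E[e^{\varepsilon(S_m-\theta vm)};\mathcal B_l]\lesssim e^{-\varepsilon\theta vm/2}(l-m+1)^{-3/2}.$$

Both sums over $m\le l$ are $\lesssim l^{-3/2}$, while $\mathbb P(\mathcal B_l)\gtrsim l^{-3/2}$. Call $u\in\mathcal T$ with $|u|=l$ *good* if the following hold.

1. The path $V(u_m)$ satisfies $\mathcal B_l$, and $\sum_{m\le l}\big[e^{-\varepsilon V(u_m)}+e^{\varepsilon(V(u_m)-\theta vm)}\big]\le A_1$.
2. The mass of $\mathcal T$ outside the subtree of $u$ is at most $A_2$.
3. The standard copy at $u$ has mass at most $A_2$. It has two traps of mass at least one, under different children, each within resistance $A_2$ of its root.

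For large $A_1$, Markov's inequality and (B4) show that the expected number of vertices satisfying condition 1 is $\gtrsim l^{-3/2}$. Given such a path, the $\varepsilon\theta$-th moment of the mass in condition 2 is $\lesssim A_1$. So for large $A_2$, condition 2 has conditional probability at least $1/2$. Condition 3 is independent of both and has a fixed positive probability.

Suppose that some $u$ with $|u|\ge j$ is good, and let $i,i'$ be its two traps. Then $y_i\asymp y_{i'}\asymp M\asymp1$ and $R(w_0,\xi_i)\lesssim1$, by eq. (3.13) and condition 1. Also $R(\xi_i,\xi_{i'})\lesssim1/c_u\lesssim t$. Since $Y_w\le M$,

$$H_i=\prod_{w\text{ on the path}}(1+r_wY_w)^{-1}\ge e^{-R(w_0,\xi_i)M}\gtrsim1.\tag{3.17}$$

Moreover $\psi_i(1/t)\ge[R(\xi_i,\xi_{i'})+t/y_{i'}]^{-1}\gtrsim1/t$. By eq. (3.6), $I_i(1-\Pi_i)\gtrsim1$.

On this event the number of good vertices is bounded. Indeed, each is the branching point of two traps of mass $\gtrsim1$, and $M\lesssim1$. Hence eq. (3.15) gives

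$$1-\mathcal G(t)\gtrsim\sum_{l\ge j}l^{-3/2}\gtrsim j^{-1/2}.\tag{3.18}$$

**Long times, upper bound.** Now let $j=\lceil v^{-1}\ln t\rceil$. Keep only the path from $\xi_i$ to $w_j$ and the subtree of one sibling of $w_{j-1}$. By Rayleigh's monotonicity law,

$$g_{1/t}(\xi_i,\xi_i)\lesssim R(\xi_i,w_j)+\frac1{c_{w_j}\zeta}.$$

If $u\in\mathcal T$ lies on the path to $\xi_i$, then $y_i/c_u\le e^{-v|u|}M_u$. For $p<\theta$ we have $\Pi_i\le\Pi_i^p$, so eqs. (3.6) and (3.13) give

$$\Pi_i(t)\lesssim t^{-p}\Big[\sum_{u\text{ on the path}}e^{-pv|u|}M_u^p+M^p\zeta^{-p}\sum_{m=1}^jc_{w_m}^{-p}\Big].\tag{3.19}$$

Since $\varphi'(\theta)>0$, there is $\gamma\in(0,\theta)$ with $\varphi(\gamma)<\theta v$. Take $p$ so close to $\theta$ that $\varphi(\gamma)<pv$.

The total of $\pi_i$ under $u\ne w_0$ is at most $\min(1,c_u/U_{w_0})\lesssim(c_u/\zeta')^\gamma$. Here $\zeta'$ comes from a sibling of $u_1$, and is independent of $c_u$ and $M_u$. The first sum in eq. (3.19) therefore contributes $\lesssim\sum_le^{(\varphi(\gamma)-pv)l}<\infty$ to eq. (3.15).

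In the second sum, $M$, $D\zeta^{-p}$ and $c_{w_m}$ are independent, and $\mathbb Ec_{w_m}^{-p}=(e^{\varphi(p)}/N)^m$. Thus

$$\mathcal G(t)\lesssim j\,t^{-p}\max(1,e^{\varphi(p)}/N)^j.$$

Letting $p\uparrow\theta$, we obtain

$$\mathcal G(t)\le t^{-\eta+o(1)},\qquad\eta=\min(\theta,\ \ln N/v).\tag{3.20}$$

**Long times, lower bound.** Write $R_i=R(w_0,\xi_i)$. The potential drop along the path to $\xi_i$ is at most $R_i$ times the total current, so $1-H_i\le R_i(y_iH_i+M-y_i)$. If $y_i\ge1$ and $R_i(M-y_i)\le1/2$, it follows that $I_i\ge1/[2(1+R_i)]$.

Given the barriers, $M$ is a positive stable variable and can be arbitrarily small. Mecke's formula for Poisson processes therefore gives

$$\mathbb E\sum_iI_i\,\mathbf 1\{y_i\ge b,\ M-y_i\le1\}\gtrsim b^{-\theta}\qquad(b\ge1).\tag{3.21}$$

Take $b=4(1+t)$, and $u=w_0$ in eq. (3.14). These traps have $\Pi_i(t)\ge1/2$, so $\mathcal G(t)\gtrsim t^{-\theta}$.

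For the other exponent, consider the event

$$\Omega=\{c_{w_m}\le e^{-(v+\varepsilon)m}\ \text{for all }m\le j\}.$$

The sequence $-\ln c_{w_m}$ is a random walk with steps $\ln(\tau/N)$. Its Cramér function is $\ln N+\sup_\gamma[\gamma a-\varphi(\gamma)]$, which is continuous at $a=v$ and equals $\ln N$ there. If $j$ steps sum to at least $(v+\varepsilon)j$, some cyclic shift of them satisfies $\Omega$. By Cramér's theorem, $\mathbb P(\Omega)\ge N^{-j}e^{-\delta j}$ for any $\delta>0$, provided $\varepsilon$ is small and $j$ is large.

On $\Omega$ we have $tc_{w_j}\le1$. The mass under $w_j$ outside $\mathcal T$ is at most $\sum_me^{-\varepsilon m}\sum_z\tau_zM_z$. This is below some constant $A_3$ with probability at least $1/2$, independently of $\Omega$ and $\mathcal T$. Use eq. (3.14) with $u=w_j$ and eq. (3.21) with $b=4(2+A_3)$. We get $\mathcal G(t)\gtrsim\mathbb P(\Omega)$. Together with eq. (3.20), this proves $\mathcal G(t)=t^{-\eta+o(1)}$.

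**Average over a period.** Put $\bar F(\rho)=v^{-1}\int_1^{e^v}F(s,\rho s)\,ds/s$. Monotonicity in $t$ gives

$$\bar F(\rho)\lesssim\mathcal G(\rho),\qquad1-\bar F(\rho)\lesssim1-\mathcal G(e^v\rho).$$

Conversely, the integral of a non-negative log-periodic function against $e^{-s}ds$ is at most a constant times its average over a period. Discarding $s>\rho^\varepsilon$ in the first case and $s<\rho$ in the second, we obtain

$$\bar F(\rho)\gtrsim\mathcal G(\rho^{1+\varepsilon})-e^{-\rho^\varepsilon},\qquad1-\bar F(\rho)\gtrsim1-\mathcal G(\rho^2)-\rho.$$

Combining these with the estimates of $\mathcal G$ gives the following.

> **Theorem 2.** Under (G),
> $$1-\bar F(\rho)\asymp[\ln(1/\rho)]^{-1/2}\quad(\rho\to0),\qquad\bar F(\rho)=\rho^{-\eta+o(1)}\quad(\rho\to\infty),$$
> with $\eta=\min(\theta,\ \ln N/v)$.

### 3.4 Failure of $t/t_{\rm w}$-scaling

We show that the dependence of $F(s,\rho s)$ on $s$ can be non-trivial. Take $k_0=0$ and add a constant to every barrier, so that $\tau=e^b\tau^0$ with $\tau^0$ satisfying (G). Then $v=v_0+b$, while $\theta$, $V$, the traps and the $Q_k$ are unchanged. By eq. (3.13), $R(\varnothing,\xi_i)$ decreases with $b$. So $U(1)$ is bounded below by a positive variable $\zeta_0$ that does not depend on $b$.

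If $F$ were a function of $t/s$ alone, the integral

$$\mathcal I(\kappa)=\int_0^\infty e^{-s}F(\kappa s,\kappa e^{v/2})\,ds$$

would not depend on $\kappa$. We compare $\kappa=e^{v/4}$ and $\kappa=e^{-v/4}$ as $b\to\infty$.

Apart from a negligible part of the integral, the two times add up to at most $2e^{3v/4}$. For $\lambda\ge e^{-3v/4}/2$ we have $\tau U(\lambda)\ge e^{b-3v/4}\zeta_0/2\to\infty$. Since $1-J\le1/(\tau U)$, eq. (3.4) allows us to replace $F$ by $\Phi$. By eqs. (3.6) and (3.7) and the bound $\Pi_i\ge y_i/M$, we have $\Pi_i(\kappa e^{v/2})\to y_i/M$ for both values of $\kappa$.

It remains to find the current distribution at $\lambda=1/\kappa$.

For $\kappa=e^{v/4}$, the bound in eq. (3.17) becomes $H_i\ge e^{-\lambda R(\varnothing,\xi_i)M}\to1$. Trap $i$ receives the share $y_i/M$ in the limit. Thus $\mathcal I\to\mathbb E\sum_i(y_i/M)^2$.

For $\kappa=e^{-v/4}$, the copy at each child $w$ of the root has the Laplace variable $e^{-3v/4}$. Hence $J_w\to1$, so each child receives the share $1/N$. Inside each child the current is again proportional to mass. Thus

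$$\mathcal I\to\mathbb E\Big[\frac{\nu(w)}M\sum_{i\text{ under }w}\Big(\frac{y_i}{\nu(w)}\Big)^2\Big].$$

By self-similarity and $\nu(w)<M$, this is strictly smaller than the first limit. Theorem 1 now gives the following.

> **Theorem 3.** For all sufficiently large $b$, $F(s,t)$ is not a function of $t/s$. For some $\rho>0$, $C(t_{\rm w}+\rho t_{\rm w},t_{\rm w})$ has no limit as $t_{\rm w}\to\infty$.

### 3.5 The high-temperature phase

Take $k_0=0$. In place of (G), assume $\varphi(\gamma)<\gamma\varphi(1)<\infty$ for some $\gamma\in(1,2]$. For exponential barriers this means $T>T_{\rm g}$.

In this subsection put $a_L=(\mathbb E\tau)^L$. The martingale $W_L=\sum_\beta c_\beta/a_L$ is bounded in $L^\gamma$ and has an almost surely positive limit [19].

We have $U_\varnothing(\lambda)\le\lambda a_LW_L$, and eq. (3.2) gives $J\ge\tau U-(\tau U)^\gamma$. Iterating the expectation over the layers,

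$$\mathbb E\big[\lambda a_LW_L-U_\varnothing(\lambda)\big]\lesssim\sum_{l\le L}\frac{a_L}{a_l}(\lambda a_l)^\gamma\lesssim(\lambda a_L)^\gamma.$$

Take $\lambda a_L$ small and use monotonicity in $\lambda$. This shows that $1/U_\varnothing(1/a_L)$ is tight. Let $t=\rho t_{\rm w}$ and $a_{n-1}<t_{\rm w}\le a_n$. By eqs. (3.3) and (3.4), it suffices to treat $L=n+K$ with $K$ fixed.

Let $B(\beta)$ be the set of states within distance $k$ of $\beta$. Let $f_\beta$ be the probability, starting from $\beta$, of being in $B(\beta)$ at time $t$. By eq. (3.5), for fixed barriers, the probability defining $P_k^{(L)}$ is at most

$$\Big[\sum_\beta c_\beta f_\beta^2\Big/\big(t_{\rm w}U_\varnothing(1/t_{\rm w})\big)\Big]^{1/2}.$$

Let $B'\supset B(\beta)$ be the subtree with $m$ layers that contains $\beta$. Write $R_{B'}$ for its diameter in resistance and $c(\cdot)$ for total mass. Equations (3.5) and (3.7) give

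$$f_\beta^2\le\frac{c(B(\beta))}{c(B')}+\min\Big\{1,\frac{c(B(\beta))R_{B'}}t\Big\}.$$

The right side depends only on the barriers inside $B'$. Its contribution to $\mathbb E\sum c_\beta f_\beta^2/a_L$ can therefore be computed in a tree with $m$ layers.

The second term contributes $o(1)$ as $t\to\infty$, by dominated convergence. The first contributes at most

$$\frac{\mathbb E\max_Bc(B)}{a_m}\le\frac{\big(\mathbb E\sum_Bc(B)^\gamma\big)^{1/\gamma}}{a_m}\lesssim e^{[\varphi(\gamma)/\gamma-\varphi(1)]m},$$

which tends to zero as $m\to\infty$. Since $a_L/t_{\rm w}$ is bounded, $P_k\to0$ for every $k$.

> **Theorem 4.** If $k_0=0$ and $\varphi(\gamma)<\gamma\varphi(1)<\infty$ for some $\gamma\in(1,2]$, then $C(t_{\rm w}+\rho t_{\rm w},t_{\rm w})\to0$ for every $\rho>0$.

## 4. Summary and Discussions

We have obtained the aging limit of the dynamics of ref. 2 without sending the branching number to infinity. For exponential barriers with a common $T_{\rm c}$, the two cases compare as follows.

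| | $N\to\infty$ first [2, 3] | fixed $N$, $L=\infty$ |
|---|---|---|
| aging temperatures | $T<T_{\rm c}$ | $T<T_{\rm c}/\sigma$ |
| scaling functions | one arcsine law per layer | one log-periodic function |
| initial decay | power of $t/t_{\rm w}$ | $[\ln(t_{\rm w}/t)]^{-1/2}$ |
| final exponent of $P_k$ | $x^{k+1}$ | $\min(\theta,\ln N/v)$ for all $k$ |

The two branches of $\eta$ have different causes. With exponent $\theta$, the system sits in an unusually heavy trap. With exponent $\ln N/v$, an ordinary trap is enclosed by an unusually high sequence of barriers, which costs a factor $1/N$ per layer.

By eq. (2.2), the first branch applies exactly when $\theta\ln N\ge-\ln(1-\sigma)$. For $N=2$ the second applies throughout the aging phase. As $N\to\infty$ at fixed $x<1$, we have $\sigma\to1$ and $\eta\to x$. This recovers the exponent $\gamma_1$ of eq. (1.1), but not the higher products.

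The logarithmic initial decay comes from pairs of heavy traps that are close in the tree. The same exponent $1/2$ occurs in the norming of the critical partition function [20] and in the finite-size corrections to the static overlap derived by Derrida and Mottishaw [21].

Several questions remain open. We have not treated $T=T_{\rm g}$, or transition temperatures $T_{\rm c}(k)$ that vary over infinitely many layers. Theorem 2 concerns the average over a period. Theorem 3 needs a large minimum barrier: for purely exponential barriers, Theorems 1 and 2 hold, but we have not shown that the periodic modulation has non-zero amplitude.

## Appendix: Derivation of eqs. (3.1), (3.5), (3.6) and the Continuity Statement

For a function $f$ on the states, let $\bar f(u)$ be its uniform average under $u$. Extend $f$ to the branching points by

$$f(\varnothing)=\bar f(\varnothing),\qquad f(u)=(1-1/\tau_u)\bar f(u)+f(\hat u)/\tau_u.$$

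Then $f(u)$ is the mean of $f$ at the landing point of a climb that has reached $u$. The generator of the dynamics is $\mathcal Lf(\beta)=[f(\hat\beta)-f(\beta)]/\tau_\beta$.

Regard $f$ as a potential. For states and branching points alike, the current from $\hat u$ to $u$ is $(c_{\hat u}/N)[f(\hat u)-\bar f(u)]$. The currents from $u$ to its children add up to $c_u[f(u)-\bar f(u)]$. This equals the current entering $u$, and it vanishes at the root. The current entering a state $\beta$ is $c_\beta\mathcal Lf(\beta)$.

The resolvent equation is therefore Kirchhoff's law, which proves eq. (3.1). The relation $f(\varnothing)=\bar f(\varnothing)$ identifies the uniform start with the root.

If instead we set $f(\varnothing)=1$, the equation $\lambda f=\mathcal Lf$ is solved by the Laplace transform of the time of the first climb to the root. The current leaving the root is then $U_\varnothing=1-\bar f(\varnothing)$, as stated after eq. (3.2).

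Next consider a finite family $B$ of traps. Let $\mathsf R(a,b)$ be the resistance from the root to the common ancestor of $a$ and $b$, and let $\mathsf y$ be the diagonal matrix of the masses. Decomposing according to the potential at the root gives

$$g^B_\lambda=(1+\lambda\mathsf R\mathsf y)^{-1}\mathsf R+\frac{HH^{\rm T}}{\lambda\sum_iy_iH_i},\qquad H=(1+\lambda\mathsf R\mathsf y)^{-1}\mathbf 1.$$

Since $\mathsf R$ is positive semidefinite, this is continuous in $\mathsf R$ and in the positive masses.

For $B\subset B'$, the resolvent identity and the maximum principle give

$$0\le g_\lambda^B(a,b)-g_\lambda^{B'}(a,b)=\lambda\sum_{i\in B'\setminus B}y_i\,g_\lambda^B(a,\xi_i)\,g_\lambda^{B'}(\xi_i,b)\le\lambda\,y(B'\setminus B)\,g_\lambda^B(a,a)\,g_\lambda^B(b,b).$$

The last two factors are bounded by eq. (3.7). This defines $g_\lambda$ for countable families and proves its continuity. The identity $\lambda\sum_iy_ig_\lambda(a,\xi_i)=1$ passes to the limit.

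For a finite family, let $\phi_n$ be the orthonormal eigenfunctions, extended harmonically, and let $E_n\ge0$ be their eigenvalues. Then

$$g_\lambda(a,b)=g_\infty(a,b)+\sum_n\frac{\phi_n(a)\phi_n(b)}{\lambda+E_n},\qquad p_t(a,b)=\sum_ne^{-E_nt}\phi_n(a)\phi_n(b).$$

The left side of eq. (3.5) equals $p_{2t}(a,a)$, so that inequality follows from $e^{-2z}\le1/(1+z)$.

Each combination $g_\lambda(a,a)+g_\lambda(b,b)\pm2g_\lambda(a,b)$ is the integral of $(1+E)/(\lambda+E)$ against a finite positive measure on $[0,\infty]$. Convergence for all $\lambda>0$ implies weak convergence of these measures. Since $(1+E)e^{-Et}$ is continuous on $[0,\infty]$, $p_t$ converges locally uniformly in $t>0$.

This defines $p_t$ for countable families and completes the proof of the continuity statement. Equation (3.5) passes to the limit by Fatou's lemma. When $b$ is a trap, $g_\lambda(a,b)\le1/(\lambda y_b)$, so there is no constant term and $g_\lambda$ is the Laplace transform of $p_t$.

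Finally, $\Pi_i(t)=\int e^{-Et}\varpi(dE)$ for a probability measure $\varpi$ on $[0,\infty]$ with

$$\lambda y_i\,g_\lambda(\xi_i,\xi_i)=\int\frac{\lambda}{\lambda+E}\,\varpi(dE).$$

The maximum principle gives $\lambda g_\lambda(\xi_i,\xi_i)\ge1/M$, hence $\varpi(\{0\})\ge y_i/M$. Equation (3.6) follows by taking $\lambda=1/t$ and using $z/(1+z)\le1-e^{-z}\le2z/(1+z)$.
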